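# The dressed hydrogen atom up to and beyond the Cherenkov threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a freely moving hydrogen atom with electron and nuclear spin $\frac12$ in non-relativistic QED, at total momentum $P$ and small coupling $g$. Let $M$ be the mass of the atom. We show that there is a critical momentum $p_*\in[M,M+Cg^2]$ such that, for $|P|\le e^{c/g^2}$, the ground state is unique if $|P|\le p_*$ and does not exist if $|P|>p_*$. In the second case the bottom of the spectrum is affine in $|P|$ with slope one. We also show that this affine law fails at a momentum of size at most $e^{C/g^2}$.

## 1. Introduction

The coupling between the spins of the electron and the proton selects the singlet as the ground state of hydrogen. In non-relativistic QED this coupling is carried by massless photons, and no spectral gap protects the ground state. For small total momentum $P$, the existence of a ground state is studied in [AGG, LMS]. Amour and Faupin showed that the fourfold spin degeneracy is lifted [AF1], and then that the ground state is unique if $g$ and $|P|$ are small [AF2, Theorem 1.1]. Degeneracies lifted at second order were later treated for fixed atoms by Hasler and Lange [HL].

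Less is known when the velocity of the atom approaches that of light. It is remarked in [AF2] that uniqueness should extend to $|P|\le M-\varepsilon$, with a bound on $g$ depending on $\varepsilon$, and that Cherenkov radiation should destroy the ground state for $|P|>M$. For a two-level atom, Faupin, Fröhlich and Schubnel [FFS] construct an analytic mass shell for $|P|<M-\varepsilon$; their admissible coupling vanishes with $\varepsilon$.

The absence of a ground state at large momentum is stated as an open problem by Loss, Miyao and Spohn [LMS]. De Roeck, Fröhlich and Pizzo [DFP] exclude regular embedded mass shells for a scalar field, but leave the bottom of the spectrum open. The large-momentum results in [M, DS, Sc] concern massive bosons. The absence theorem of [HH1] rests on the infrared divergence of a charged system, which does not occur for a neutral atom.

In this paper we determine the multiplicity of the ground state below, at and above the threshold, with a single smallness condition on $g$.

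### 1.1. Definition of the model and main results

We use the model of [AF2]. The Hilbert space is $\mathcal H=\mathbb C^4\otimes L^2(\mathbb R^3,dr)\otimes\mathcal H_{\rm ph}$, where $\mathcal H_{\rm ph}$ is the photon Fock space, with vacuum $\Omega$. The variable $k$ includes the polarization index, $\int dk$ includes the sum over it, and $\varepsilon(k)$ is the real polarization vector. Let $N=d\Gamma(1)$, $H_{\rm ph}=d\Gamma(|k|)$, $P_{\rm ph}=d\Gamma(k)$ and $\Phi(h)=\int(h(k)a^*(k)+h(k)^*a(k))\,dk$. With $\chi_\Lambda=1_{|k|\le\Lambda}$, put
$$h^A(x)=\frac{\chi_\Lambda(k)}{2\pi|k|^{1/2}}\,\varepsilon(k)e^{-ik\cdot x},\qquad h^B(x)=-ik\wedge h^A(x),\qquad A(x)=\Phi(h^A(x)).$$
Let $M=m_{\rm el}+m_{\rm n}$, $\mu=m_{\rm el}m_{\rm n}/M$, $x_{\rm el}=\frac{m_{\rm el}}Mg^{2/3}r$ and $x_{\rm n}=-\frac{m_{\rm n}}Mg^{2/3}r$. The Hamiltonian is
$$\begin{aligned}H_g(P)={}&\frac1{2m_{\rm el}}\Big(\frac{m_{\rm el}}M(P-P_{\rm ph})+p_r-gA(x_{\rm el})\Big)^2\\&+\frac1{2m_{\rm n}}\Big(\frac{m_{\rm n}}M(P-P_{\rm ph})-p_r+gA(x_{\rm n})\Big)^2-\frac1{|r|}+H_{\rm ph}+g\Phi(S_r),\end{aligned}$$
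where
$$S_r=-\frac{\sigma^{\rm el}\cdot h^B(x_{\rm el})}{2m_{\rm el}}+\frac{\sigma^{\rm n}\cdot h^B(x_{\rm n})}{2m_{\rm n}}.$$
For small $g$ this is a closed semibounded form on $D(|p_r|)\cap D(|P_{\rm ph}|)\cap D(H_{\rm ph}^{1/2})$. Let $E_g(P)=\inf\operatorname{spec}H_g(P)$. By rotation invariance, the unitary equivalence class of $H_g(P)$ depends only on $|P|$. We write $\mathcal E(p)=E_g(p\mathbf e_3)$ for $p\in\mathbb R$.

Let $\phi_0$ be the normalized ground state of $H_r=p_r^2/2\mu-1/|r|$, with energy $e_0$ and projection $\pi_0$. Let $\mathfrak s\in\mathbb C^4$ be the spin singlet, and $\Psi_0=\mathfrak s\otimes\phi_0\otimes\Omega$.

**Theorem 1.1.** *There exist $g_c,c_1,C>0$, depending only on the masses and on $\Lambda$, such that for every $0<g\le g_c$ there is $p_*\in[M,M+Cg^2]$ with the following properties.*

1. *If $|P|\le p_*$, then $E_g(P)$ is a simple eigenvalue of $H_g(P)$.*
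2. *If $p_*<|P|\le e^{c_1/g^2}$, then $E_g(P)$ is not an eigenvalue, and $E_g(P)=\mathcal E(p_*)+|P|-p_*$.*
3. *On $[0,p_*]$, $\mathcal E$ is $C^1$ and $\mathcal E'$ increases strictly from $0$ to $1$.*

*Up to a phase, the normalized ground state tends to $\Psi_0$ as $g\to0$, uniformly in $|P|\le p_*$.*

The upper restriction on $|P|$ in (2) has the right order of magnitude.

**Theorem 1.2.** *There exist $c_2,c_3>0$ such that, for every small $g>0$, some $P$ with $e^{c_1/g^2}<|P|\le e^{c_2/g^2}$ satisfies*
$$E_g(P)\le\mathcal E(p_*)+|P|-p_*-c_3.$$

**Remarks 1.3.** (1) Since $p_*\ge M$, uniqueness holds on the whole closed ball $|P|\le M$. It also holds at $|P|=p_*$, where the group velocity equals the velocity of light.

(2) Theorem 1.2 disproves the energy formula for unrestricted $P$. We do not decide whether a ground state reappears when $|P|>e^{c_1/g^2}$, and we do not treat large $g$.

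### 1.2. Notations and strategy of the proof

We first apply a variant of Sigal's generalized Pauli–Fierz transformation [Si]. Let
$$U=e^{i\Phi(f_r)},\qquad f_r(k)=\frac{g\chi_\Lambda(k)}{2\pi|k|}\sin\big(|k|^{1/2}\varepsilon(k)\cdot r\big).$$
Then $U^*a(k)U=a(k)+if_r(k)$ and $U^*p_rU=p_r+\Phi(\nabla_rf_r)$. Separating total and relative momenta gives
$$\tilde H(P):=U^*H_g(P)U=\frac{(P-P_{\rm ph}-\Xi_1)^2}{2M}+\frac{(p_r-\Xi_2)^2}{2\mu}-\frac1{|r|}+H_{\rm ph}+\Xi_0 .$$
Here $\Xi_j=\Phi(G_j)+V_j(r)$, with
$$G_0=gS_r+i|k|f_r,\qquad G_1=g\big(h^A(x_{\rm el})-h^A(x_{\rm n})\big)+ikf_r,$$
$$G_2=\tfrac gM\big(m_{\rm n}h^A(x_{\rm el})+m_{\rm el}h^A(x_{\rm n})\big)-\nabla_rf_r .$$
The $V_j$ are the terms without field operators produced by the shift of $a(k)$. Only $V_0$ depends on spin, through the term $ig\int f_r(S_r^*-S_r)\,dk$. With $v(k)=g|k|^{1/2}\chi_\Lambda(k)$, we have
$$|G_j|\lesssim g|k|^{-1/2}\chi_\Lambda,\qquad |G_j|\lesssim v(k)\langle r\rangle^2,\qquad |V_j|\lesssim g^2.\tag{1.1}$$

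Next we pass to a frame moving with velocity $u\mathbf e_3$, where $u\in[0,1]$. Put
$$\omega(k)=|k|-uk_3\ \ge\ \tfrac12(|k|-k_3),\qquad H_\omega=d\Gamma(\omega),$$
and $\underline k=(-k,\omega(k))$, $\underline P=(-P_{\rm ph},H_\omega)$. For $x=(X,z)\in\mathbb C^3\times\mathbb C$, let $t(x)=X\cdot X/2M+z$ and
$$L(x)=\tilde H(X+Mu\mathbf e_3)-u(X_3+Mu)-e_0+\tfrac12Mu^2+z.\tag{1.2}$$
Then $L=L_0+W$, where $L_0(x)=H_r-e_0+t(x+\underline P)$ and
$$W(x)=-\frac{\{X+Mu\mathbf e_3-P_{\rm ph},\Xi_1\}}{2M}-\frac{\{p_r,\Xi_2\}}{2\mu}+\frac{\Xi_1^2}{2M}+\frac{\Xi_2^2}{2\mu}+\Xi_0 .$$

Fix $R\ge3$ and set
$$\bar g=g\sqrt{\log R},\qquad \mathcal Y=\{y=(Y,s)\in\mathbb R^3\times[0,\infty):Y_3\le R+s\}.$$
The set $\mathcal Y$ is stable under $y\mapsto y+\underline k$. All estimates will be uniform in $u$ and $R$. The operators themselves do not depend on $R$, so for $|Y|\le1$ we may take $R=3$ and replace $\bar g$ by a multiple of $g$.

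The function $|x|_*=\max(|X|,|z|^{1/2})$ satisfies the triangle inequality. For $\rho\le1$ let
$$B_\rho=\{y\in\mathcal Y:|y|_*\le\rho\},\qquad \Pi^\rho(y)=\pi_0\,1_{B_\rho}(y+\underline P).$$
We can fix $b\in(0,1]$ and $\eta\in(0,\frac14]$, depending only on $M$, such that
$$\operatorname{Re}t(y+\zeta)\ge b\big(|Y|^2+s-\rho^2/4\big)\qquad(y\in\mathcal Y,\ |\zeta|_*\le2\eta\rho).\tag{1.3}$$

For a family of operators $Z(y)$, $y\in\mathcal Y$, we define its *derivatives* by
$$a(k)Z(y)=Z(y+\underline k)a(k)+\partial_kZ(y),\qquad \partial_k^*Z=(\partial_k(Z^*))^*.\tag{1.4}$$
The first identity is required on finite-particle vectors, for almost every $k$. Functions of $y+\underline P$ have zero derivatives. We have the Leibniz rule
$$\partial_k(Z_1Z_2)(y)=Z_1(y+\underline k)\,\partial_kZ_2(y)+\partial_kZ_1(y)\,Z_2(y),$$
and its adjoint. We write $\partial_j$ for either $\partial_{k_j}$ or $\partial^*_{k_j}$, and $\|Z\|_\infty=\sup_y\|Z(y)\|$. The *vacuum part* $Z^0(y)$ is the spin matrix obtained as the expectation of $Z(y)$ in $\phi_0\otimes\Omega$.

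The proof iterates the Feshbach–Schur map, following Bach, Fröhlich and Sigal [BFS]; see also [BFFS]. The difficulty at $u=1$ is that $\omega$ vanishes on a half-line. Photons with momentum of order one therefore survive at every scale, and their interaction is marginal by power counting. On $\operatorname{Ran}\Pi^\rho$, however, the momentum of the atom is fixed up to $\rho$. A photon with $|k|>2\rho$ can thus be emitted only if another photon takes part. We turn this into a gain of a power of $\rho$ through a Taylor formula for the derivatives (1.4). Three derivatives suffice, and no expansion in Wick monomials is needed.

Section 2 treats the first scale and Section 3 the iteration. The theorems are proved in Sections 4 and 5. The Appendix recalls the Feshbach–Schur map and its lifting operators $Q,Q^\sharp$.

## 2. The effective Hamiltonian at a fixed scale

Let $\mathcal N(y)=1+p_r^2+|Y-P_{\rm ph}|^2+s+H_\omega$. In this section, implicit constants may depend on $\rho$.

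**Theorem 2.1.** *There are $\rho_0\le\min(1,\Lambda/2)$ and $\gamma>0$ such that the following holds for each $0<\rho\le\rho_0$, if $\bar g$ is small enough depending on $\rho$. For $y\in\mathcal Y$ and $|\zeta|_*<2\eta\rho$, the Feshbach–Schur map $F^\rho(y;\zeta)$ of $L(y+\zeta)$ with respect to $\Pi^\rho(y)$ exists and is analytic in $\zeta$. Its lifting operator $Q^\rho$ and its vacuum part $T^\rho$ have the following properties.*

*(a) $\|\mathcal N^{1/2}(Q^\rho-\Pi^\rho)\|\lesssim\bar g$. For real $\zeta$, the compression of $L$ to $\operatorname{Ran}(1-\Pi^\rho)$ is strictly positive.*

*(b) $\|\partial_1\cdots\partial_jF^\rho\|_\infty\lesssim v(k_1)\cdots v(k_j)$ for $j=1,2,3$.*

*(c) $T^\rho(y;\zeta)=t(y+\zeta)+O(g^2)$ for $y\in B_\rho$.*

*(d) $T^\rho(0;0)=g^2(\gamma^\rho+\Gamma^\rho)+o(g^2)$ as $g\to0$. The real number $\gamma^\rho$ and the Hermitian matrix $\Gamma^\rho$ are independent of $g$ and bounded in $u$. Moreover $\Gamma^\rho\mathfrak s=0$, and $\Gamma^\rho\ge\gamma$ on $\mathfrak s^\perp$.*

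### 2.1. A preliminary lemma

Let $\mathcal Q_\beta^\pm$ be the spaces with norms $\|\mathcal N(y)^{\pm1/2}e^{\beta\langle r\rangle}\psi\|$. For a derivative, $y$ is shifted as in (1.4). Put $\mathcal R_0=L_0(y+\zeta)^{-1}(1-\Pi^\rho(y))$.

**Lemma 2.2.** *If $\rho_0,\beta_0>0$ are small and $0\le\beta\le\beta_0$, then:*

*(i) $W(y+\zeta):\mathcal Q^+_\beta\to\mathcal Q^-_\beta$ has norm $\lesssim\bar g$.*

*(ii) For $j=1,2$ and $\beta\ge\beta_0/3$, the map $\partial_1\cdots\partial_jW:\mathcal Q^+_\beta\to\mathcal Q^-_{\beta-\beta_0/3}$ has norm $\lesssim v(k_1)\cdots v(k_j)$. Third derivatives of $W$ vanish.*

*(iii) $\mathcal R_0:\mathcal Q^-_\beta\to\mathcal Q^+_\beta$ and $\Pi^\rho:\mathcal Q_0^-\to\mathcal Q^+_{\beta_0}$ have norms $\lesssim1$.*

*Proof.* On $\mathcal Y$ we have $H_{\rm ph}\le H_\omega+|Y-P_{\rm ph}|+R+s$. Hence $d\Gamma(\omega+|k|/R)\lesssim\mathcal N$. By (1.1) and integration in polar coordinates,
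$$\int|G_j|^2\Big(1+\frac1{\omega+|k|/R}\Big)dk\lesssim g^2\log R.$$
The usual bound on field operators gives $\|\Xi_j\mathcal N^{-1/2}\|\lesssim\bar g$. Each term of $W$ pairs a factor $\Xi_j$ with an $\mathcal N^{1/2}$-bounded factor. The weight commutes with $\Xi_j$ and changes $p_r$ by $O(\beta)$. This proves (i).

We have $\partial_k\Xi_j=G_j(k)$ and $\partial_k^*\Xi_j=G_j(k)^*$, while $p_r$ and $Y-P_{\rm ph}$ have zero derivatives. So (ii) follows from the Leibniz rule and the second bound in (1.1).

For (iii), write
$$\mathcal R_0=(1-\pi_0)(L_0+\pi_0)^{-1}+\pi_0\,1(y+\underline P\notin B_\rho)\,t(y+\zeta+\underline P)^{-1}.$$
If $\rho_0$ is small, (1.3) gives $\operatorname{Re}(L_0+\pi_0)\gtrsim\mathcal N$, with a constant independent of $\rho$. Conjugation by $e^{\beta\langle r\rangle}$ changes this form by $O(\beta)\mathcal N$. The remaining terms are controlled by (1.3) and the exponential decay of $\phi_0$. ∎

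### 2.2. Proof of Theorem 2.1

By (1.3), $\operatorname{Re}L_0\gtrsim\mathcal N$ on $\operatorname{Ran}(1-\Pi^\rho)$. Together with Lemma 2.2, this gives (a) and the norm convergent, analytic expansion
$$F^\rho=t(y+\zeta+\underline P)\Pi^\rho+\sum_{l\ge0}(-1)^l\,\Pi^\rho W(\mathcal R_0W)^l\Pi^\rho.\tag{2.1}$$
Each factor preserves finite-particle vectors, and only $W$ has nonzero derivatives. A derivative of order $j\le3$ of the $l$-th term is a sum of at most $(l+1)^3$ products. We estimate each product by starting with the weight $\beta_0$ on the right and losing $\beta_0/3$ at each differentiated factor. The resulting bound is
$$C^{l+1}\bar g^{(l-2)_+}v(k_1)\cdots v(k_j).$$
Since $H_{\rm ph}$ is bounded on $\operatorname{Ran}\Pi^\rho$, the map $\psi\mapsto a(\cdot)\psi$ is bounded from this space to $L^2(|k|dk;\mathcal H)$. Hence (1.4) extends to all its vectors and passes to the limit in the series. This proves (b).

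Terms linear in the field have zero vacuum expectation, so (2.1) also gives (c).

To prove (d), we may replace $x_{\rm el}$ and $x_{\rm n}$ by $0$ in (2.1), at a cost $o(g^2)$. This follows from $|e^{-ik\cdot x}-1|\le|k||x|$ and the weighted estimates. After this replacement $W=gW_1+g^2W_2+O(g^3)$, with $W_1=\Phi(S_0)+W_1'$. The operator $W_1'$ is independent of spin and odd under $r\mapsto-r$. The spin-dependent part of $W_2$ is odd as well. By parity, the coefficient of $g^2$ in $T^\rho(0;0)$ is a real scalar plus
$$-\int_{\underline k\notin B_\rho}\frac{S_0(k)^*S_0(k)}{t(\underline k)}\,dk .$$
We sum over polarizations and use the symmetries $k_1\mapsto-k_1$ and $k_2\mapsto-k_2$. Up to a scalar, this matrix equals
$$\Gamma^\rho=\sum_{j=1}^3\gamma_j(1+\sigma_j^{\rm el}\sigma_j^{\rm n}),\qquad \gamma_j=\frac1{8\pi^2m_{\rm el}m_{\rm n}}\int_{|k|\le\Lambda,\ \underline k\notin B_\rho}\frac{|k|^2-k_j^2}{|k|\,t(\underline k)}\,d^3k.$$
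It annihilates $\mathfrak s$, and its other eigenvalues are $2(\gamma_i+\gamma_j)$, $i\ne j$. The domain of integration contains $\{\Lambda/2<|k|\le\Lambda\}$, and $t(\underline k)\le2|k|+k^2/2M$. So the $\gamma_j$ are bounded below independently of $\rho$ and $u$. ∎

## 3. Iteration of the Feshbach–Schur map

The main result of this section is the following.

**Theorem 3.1.** *If $\bar g>0$ is small enough, then for each $u\in[0,1]$ there is a real point $\zeta_\infty=(q,z)$ with $|\zeta_\infty|_*\lesssim g$ such that the operators $L_Y=L((Y,0)+\zeta_\infty)$, $Y_3\le R$, have the following properties.*

*(a) $L_Y\ge0$.*

*(b) The kernel of $L_Y$ is one-dimensional if $Y=0$, and trivial otherwise.*

*(c) $\inf\operatorname{spec}L_Y>0$ if $u<1$ and $Y\neq0$, or if $u=1$ and $Y_3<0$. If $u=1$ and $Y\in\mathbb R_+\mathbf e_3$, then $0\in\operatorname{spec}L_Y$.*

*(d) For $Y=0$ the kernel is spanned by a vector $\xi\otimes\phi_0\otimes\Omega+\psi'$, where $\|\mathcal N(0)^{1/2}\psi'\|\lesssim g$, and $\xi\to\mathfrak s$ as $g\to0$, uniformly in $u$.*

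### 3.1. Preliminary lemmas

Set
$$\theta=\frac65,\qquad w(k)=\frac{v(k)}{|k|^{\theta}},\qquad \nu(k)=\frac{\omega(k)}{\rho^2}+\frac{|k|}R .$$
On $\operatorname{Ran}\Pi^\rho(y)$ we have $H_\omega\le\rho^2-s$ and $H_{\rm ph}=H_\omega+uP_{{\rm ph},3}\le2R$. Hence $d\Gamma(\nu)\le3$ there, and all photons satisfy $\omega(k)\le\rho^2$. We write
$$\|f\|_\rho^2=\int_{\omega(k)\le\rho^2}\frac{|f(k)|^2}{\nu(k)}\,dk,$$
and use the analogous norm for functions of two momenta.

**Lemma 3.2.** *For every interval $I$, $\ \|w\,1_{|k|\in I}\|_\rho\lesssim\bar g\rho\min(1,|I|^{1/5})$.*

*Proof.* Let $\kappa=|k|$ and $\sigma=(|k|-k_3)/2\rho^2\le\omega/\rho^2$. Then $d^3k=4\pi\rho^2\kappa\,d\kappa\,d\sigma$ after integration over the azimuth. The squared norm is at most a constant times
$$g^2\rho^2\int_{I\cap[0,\Lambda]}\kappa^{2-2\theta}\int_0^1\frac{d\sigma}{\sigma+\kappa/R}\,d\kappa\ \lesssim\ \bar g^2\rho^2\int_{I\cap[0,\Lambda]}\kappa^{-3/5}d\kappa .\qquad∎$$

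The next lemma compares a family with its vacuum part. The interpolation in its proof is the splitting map of Dereziński and Gérard [DG], with constant coefficients.

**Lemma 3.3.** *Let $Z(y)=\Pi^\rho(y+y')Z(y)\Pi^\rho(y+y'')$ be a bounded, strongly measurable family, where $y',y''$ are fixed finite sums of vectors $\underline k$. Whenever the derivatives exist,*
$$\|Z-Z^0(\cdot+\underline P)\|_\infty\lesssim\sum\big\|\,\|\partial_1Z\|_\infty\big\|_\rho,\tag{3.1}$$
$$\|Z-Z^0(\cdot+\underline P)\|_\infty\lesssim\sum\big\|\,\|(\partial_1Z)^0\|_\infty\big\|_\rho+\sum\big\|\,\|\partial_1\partial_2Z\|_\infty\big\|_\rho .\tag{3.2}$$
*The sums run over the choices of $\partial$ or $\partial^*$.*

*Proof.* Fix $y$ and finite-particle vectors $\varphi\in\operatorname{Ran}\Pi^\rho(y+y')$ and $\psi\in\operatorname{Ran}\Pi^\rho(y+y'')$. For $\mathbf k=(k_1,\dots,k_n)$, write $\psi_{\mathbf k}=a(k_1)\cdots a(k_n)\psi$ and $\underline{\mathbf k}=\sum\underline k_i$. For $0\le\lambda\le1$ define the polynomial
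$$[Z]_\lambda(\varphi,\psi)=\sum_{n\ge0}\frac{(1-\lambda^2)^n}{n!}\int\big\langle\lambda^N\varphi_{\mathbf k},\,Z(y+\underline{\mathbf k})\,\lambda^N\psi_{\mathbf k}\big\rangle\,d\mathbf k .$$
Its values at $\lambda=1$ and $\lambda=0$ are $\langle\varphi,Z(y)\psi\rangle$ and $\langle\varphi,Z^0(y+\underline P)\psi\rangle$. The binomial theorem gives
$$\sum_n\frac{(1-\lambda^2)^n}{n!}\int\|\lambda^N\psi_{\mathbf k}\|^2d\mathbf k=\|\psi\|^2.$$
Hence $|[Z]_\lambda(\varphi,\psi)|\le\|Z\|_\infty\|\varphi\|\|\psi\|$.

We now differentiate in $\lambda$. The prefactors contribute $-2\lambda\Sigma$, where
$$\Sigma=\int[Z(\cdot+\underline k)]_\lambda\big(a(k)\varphi,a(k)\psi\big)\,dk.$$
The derivative of $\lambda^N$ is $\lambda^{-1}N\lambda^N$. Use $N=\int a^*(k)a(k)\,dk$, the identity (1.4), and $a(k)\lambda^N=\lambda\,\lambda^Na(k)$. Each of the two factors $\lambda^N$ then contributes $\lambda\Sigma$ plus a term containing a derivative of $Z$. The multiples of $\Sigma$ cancel, and
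$$\frac d{d\lambda}[Z]_\lambda(\varphi,\psi)=\int\Big([\partial_kZ]_\lambda(a(k)\varphi,\psi)+[\partial_k^*Z]_\lambda(\varphi,a(k)\psi)\Big)dk .$$
Apply Taylor's formula at $\lambda=0$, to first and to second order. The lemma follows from the Cauchy–Schwarz inequality and the bounds
$$\int\nu(k)\|a(k)\psi\|^2dk\le3\|\psi\|^2,\qquad \iint\nu(k)\nu(k')\|a(k)a(k')\psi\|^2dk\,dk'\le9\|\psi\|^2.\qquad∎$$

### 3.2. The induction

Let $K=4/\eta$, $\rho_n=K^{-n}\rho_0$ and $B_n=B_{\rho_n}$. Let $n_*$ be the first $n$ with $\rho_n^2\le\gamma g^2$. The triplet states are removed at this scale. Accordingly, let $J_n=1$ for $n<n_*$, let $J_n=|\mathfrak s\rangle\langle\mathfrak s|$ for $n\ge n_*$, and put $\Pi_n(y)=J_n\Pi^{\rho_n}(y)$.

Let $C_0$ be the constant in Theorem 2.1(b) for $\rho=\rho_0$, and put $C_1=2C_0(\Lambda/\rho_0)^\theta$. We will choose, in this order, a small $\delta>0$, a large integer $m$, and a small upper bound on $\bar g$. Implicit constants are independent of these choices and of $n$, unless they carry the subscript $m$. Put $\Gamma=\Gamma^{\rho_m}$.

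We construct real points $\zeta_n=(q_n,z_n)$ such that
$$\zeta_n=(0,-g^2\gamma^{\rho_m})\quad(n\le n_*),\qquad |\zeta_{n+1}-\zeta_n|_*\le\eta\rho_{n+1}.\tag{3.3}$$
Let $D_n=\{|\zeta-\zeta_n|_*<\eta\rho_n\}$, and let $D_n'$ be the concentric set of half this radius. Then $D_{n+1}\subset D_n'$.

We prove by induction that, for $y\in\mathcal Y$ and $\zeta\in D_n$, the Feshbach–Schur map $F_n(y;\zeta)$ of $L(y+\zeta)$ with respect to $\Pi_n(y)$ exists, is analytic in $\zeta$, has three derivatives, and satisfies
$$\|\partial_1F_n\|_\infty\le C_1\rho_n^\theta\,w(k_1),\tag{3.4}$$
$$\|T_n(y;\zeta)-t(y+\zeta-\zeta_n)J_n-g^2\Gamma J_n\|\le\delta\rho_n^2\qquad(y\in B_n).\tag{3.5}$$
Here $T_n$ is the vacuum part of $F_n$. We write $\tau_n(\zeta)=T_n(0;\zeta)$.

The case $n=0$ follows from Theorem 2.1. Assume the assertions up to $n$. Steps 1–3 apply to any $\zeta_{n+1}$ satisfying (3.3).

**Step 1: the next Feshbach–Schur map.** By (3.1), (3.4) and Lemma 3.2,
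$$\|F_n(y;\zeta)-T_n(y+\underline P;\zeta)\|\lesssim\bar g\rho_n^{1+\theta}.\tag{3.6}$$
Let $\zeta\in D_{n+1}$, so that $|\zeta-\zeta_n|_*\le2\eta\rho_{n+1}$. On the range of $\Pi_n-\Pi_{n+1}$ there are two cases. Either $y+\underline P\notin B_{n+1}$, or $n+1=n_*$ and the spin is orthogonal to $\mathfrak s$. In the second case $g^2\Gamma\ge\rho_{n+1}^2$. By (1.3), (3.5) and (3.6), the compression of $F_n$ to this range satisfies
$$\operatorname{Re}F_n\ge\tfrac34b\rho_{n+1}^2-(\delta+C\bar g)\rho_n^2\ge\tfrac12b\rho_{n+1}^2.\tag{3.7}$$
It therefore has an inverse $\mathcal R_n$ of norm $\lesssim\rho_n^{-2}$, and $F_{n+1}$ exists.

The operator $T_n(y+\underline P;\zeta)$ commutes with $\Pi_{n+1}$ unless $n+1=n_*$. In that case we use (3.5). The off-diagonal blocks of $F_n$ are thus $O(\delta_n\rho_n^2)$, where
$$\delta_n=\bar g\rho_n^{\theta-1}+\delta\,1_{n+1=n_*}.$$
The lifting operators satisfy
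$$\|Q_n-\Pi_{n+1}\|+\|Q_n^\sharp-\Pi_{n+1}\|\lesssim\delta_n,\qquad \prod_{j\le n}\sup\|Q_j\|\,\sup\|Q_j^\sharp\|\le2.\tag{3.8}$$

**Step 2: derivatives.** The projections have zero derivatives. Suppressing the shifts of $y$, the Leibniz rule gives
$$\partial F_{n+1}=Q_n^\sharp(\partial F_n)Q_n,\qquad \partial\mathcal R_n=-\mathcal R_n(\partial F_n)\mathcal R_n,$$
$$\partial Q_n=-\mathcal R_n(\partial F_n)Q_n,\qquad \partial Q_n^\sharp=-Q_n^\sharp(\partial F_n)\mathcal R_n .$$
In particular, by (3.8),
$$\|\partial_1F_{n+1}\|_\infty\le2C_0v(k_1).\tag{3.9}$$
Let $\Delta^{(p)}_j$ be the best constant in $\|\partial_1\cdots\partial_pF_j\|_\infty\le\Delta_j^{(p)}w(k_1)\cdots w(k_p)$, uniformly in $\zeta\in D_j$. Differentiating again and using (3.8), we obtain
$$\Delta_{n+1}^{(2)}\lesssim1+\sum_{j\le n}\rho_j^{-2}(\Delta_j^{(1)})^2\lesssim1+\sum_{j\le n}\rho_j^{2\theta-2}\lesssim1,$$
$$\Delta_{n+1}^{(3)}\lesssim1+\sum_{j\le n}\Big(\rho_j^{-2}\Delta_j^{(1)}\Delta_j^{(2)}+\rho_j^{-4}(\Delta_j^{(1)})^3\Big)\lesssim\rho_{n+1}^{\theta-2}.$$

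We now prove (3.4) for $n+1$. Write $\rho=\rho_{n+1}$. If $|k_1|\le2\rho$, the bound follows from (3.9) and the choice of $C_1$.

If $|k_1|>2\rho$, let $Z=\partial_1F_{n+1}$. The points $y$ and $y+\underline k_1$ cannot both lie in $B_\rho$, so $Z^0=0$. For the same reason $(\partial_2Z)^0=0$ unless $|k_1+k_2|\le2\rho$ or $|k_1-k_2|\le2\rho$. This confines $|k_2|$ to an interval of length $4\rho$. Hence (3.2) and Lemma 3.2 give
$$\|Z\|_\infty\lesssim\Big(\Delta^{(2)}_{n+1}\,\bar g\rho^{6/5}+\Delta_{n+1}^{(3)}\,\bar g^2\rho^2\Big)w(k_1)\lesssim\bar g\rho^\theta w(k_1).$$
For small $\bar g$, this is at most $C_1\rho^\theta w(k_1)$.

**Step 3: comparison of vacuum parts.** Let $y\in B_{n+1}$ and $\zeta\in D_{n+1}$. By the choice of $K$, we have $y+\zeta\in D_n'$ and $\Pi_{n+1}(y)\le\Pi_n(0)$. By transitivity, $F_{n+1}(y;\zeta)$ is also the Feshbach–Schur map of $F_n(0;y+\zeta)$ with respect to $\Pi_{n+1}(y)$. The estimates of Step 1 apply unchanged to this pair, and we may now take $R=3$. Therefore
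$$\|T_{n+1}(y;\zeta)-J_{n+1}\tau_n(y+\zeta)J_{n+1}\|\lesssim g^2\rho_n^{2\theta}+\delta^2\rho_n^2\,1_{n+1=n_*}.\tag{3.10}$$
For small $\delta$ and $g$, the left side is at most $\frac12\delta\rho_{n+1}^2$. To obtain (3.5) for $n+1$, it remains to approximate $\tau_n$ on $D_n'$ to the same accuracy.

**Step 4: the case $n+1\le n_*$.** We need
$$\|\tau_n(x)-t(x)-g^2(\gamma^{\rho_m}+\Gamma)\|\le\tfrac12\delta\rho_{n+1}^2\qquad(x\in D_n').\tag{3.11}$$
Summing (3.10) at $y=0$ and using Theorem 2.1(c), we see that the left side is $O_m(g^2)$. This suffices if $\rho_n\ge\sqrt g$.

If $\rho_n<\sqrt g$, then $n>m$, and (3.10) gives $\tau_n-\tau_m=O(g^2\rho_m^{2\theta})$. By transitivity, $\tau_m=T^{\rho_m}(0;\cdot)$. Theorem 2.1(c),(d) and Cauchy's estimate yield
$$\tau_m(x)-t(x)=g^2(\gamma^{\rho_m}+\Gamma)+o_m(g^2)\qquad(x\in D_n').$$
Since $\rho_{n+1}^2\ge\gamma g^2/K^2$, we obtain (3.11) by taking $m$ large and then $g$ small.

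**Step 5: the case $n\ge n_*$.** Now $\tau_n$ is a scalar function, real at real points. It is the sum of $\langle\mathfrak s,\tau_0\mathfrak s\rangle$ and the increments $\langle\mathfrak s,(\tau_{j+1}-\tau_j)\mathfrak s\rangle$, $j<n$. Each increment is analytic on $D_{j+1}$ and bounded there by (3.10). Cauchy's estimates and $\sum_j\rho_j^{2\theta-2}<\infty$ give
$$\|\nabla_X^2\tau_n-M^{-1}\|+|\partial_z\tau_n-1|\lesssim g^2+\delta^2\lesssim\delta^2\quad\text{on }D_n'.\tag{3.12}$$
By (3.5), $|\tau_n(\zeta_n)|\le\delta\rho_n^2$ and $|\nabla_X\tau_n(\zeta_n)|\lesssim\delta\rho_n$. Define
$$q_{n+1}=q_n-M\nabla_X\tau_n(\zeta_n),\qquad z_{n+1}=z_n-\tau_n(q_{n+1},z_n).$$
Then $|\zeta_{n+1}-\zeta_n|_*\lesssim\sqrt\delta\,\rho_n$, so (3.3) holds. By (3.12), $|\nabla_X\tau_n(q_{n+1},z_n)|\lesssim\delta^2\rho_n$. Expanding first in $z$ and then in $X$ around $(q_{n+1},z_n)$, we find
$$\tau_n(x)=t(x-\zeta_{n+1})+O(\delta^2\rho_n^2)\qquad(x\in D_n').$$
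For small $\delta$, the error is at most $\frac12\delta\rho_{n+1}^2$. This completes the induction.

### 3.3. Proof of Theorem 3.1

Let $\zeta_\infty=\lim\zeta_n$. It lies in every $D_n$, and $|\zeta_\infty|_*\lesssim g$. We evaluate all operators at $y=(Y,0)$ and $\zeta=\zeta_\infty$. By (3.5) and (3.6), $\|F_n\|\lesssim\rho_n^2$ for $n\ge n_*$.

(a) Every eliminated block is strictly positive. So (A.2) gives $L_Y\ge F_n\ge-C\rho_n^2$ for all $n\ge n_*$, and hence $L_Y\ge0$.

(b) Put $\mathsf Q_n=Q^{\rho_0}Q_0\cdots Q_{n-1}$. By (3.8), $\|\mathsf Q_n\|\le4$. We use (A.1) in the manner of [HH2]. If $L_Y\psi=0$, then $\psi=\mathsf Q_n\Pi_n\psi$, so
$$\|\psi\|\le4\|\Pi_n\psi\|\quad\text{for all }n.$$
The projections $\Pi_n$ decrease strongly to $|\mathfrak s\rangle\langle\mathfrak s|\,\pi_0\,1(P_{\rm ph}=Y,\ H_\omega=0)$. Since $\omega>0$ almost everywhere, even for $u=1$, the kernel of $H_\omega$ is $\mathbb C\Omega$. The limit is therefore $|\Psi_0\rangle\langle\Psi_0|$ if $Y=0$, and zero otherwise. This gives the upper bounds on the dimension of the kernel.

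For $Y=0$, the sequence $\mathsf Q_n\Psi_0$ is Cauchy by (3.8), and its scalar product with $\Psi_0$ is $1$. Moreover $L_Y\mathsf Q_n\Psi_0=F_n\Psi_0\to0$. Its limit $\psi$ is thus a nonzero element of the kernel.

(c) If $u<1$, then $|P_{\rm ph}|\le H_\omega/(1-u)$. If $u=1$, then $P_{{\rm ph},3}\ge-H_\omega$. In the first two cases of (c) we therefore have $\Pi_n=0$ for large $n$, and $L_Y$ is strictly positive by (A.2).

If $u=1$ and $Y\in\mathbb R_+\mathbf e_3$, $Y\ne0$, then $\operatorname{Ran}\Pi_n$ contains a normalized one-photon state $\varphi_n$ concentrated near $k=Y$. We have $\|\mathsf Q_n\varphi_n\|\ge1$ and $L_Y\mathsf Q_n\varphi_n=F_n\varphi_n\to0$. So $0\in\operatorname{spec}L_Y$.

(d) Take $Y=0$ and $R=3$. By (3.6), replacing $F_j$ by $T_j(\underline P;\zeta_\infty)$ changes $Q_j$ by $O(g\rho_j^{\theta-1})$. The resulting operator preserves the photon number. Hence
$$\lim_nQ_0\cdots Q_{n-1}\Psi_0=\xi\otimes\phi_0\otimes\Omega+O(g),\qquad |\xi-\mathfrak s|\lesssim\delta+g.$$
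This vector lies in $\operatorname{Ran}\Pi_0$, where $\mathcal N(0)$ is bounded. Theorem 2.1(a) now gives the bound on $\psi'$. Finally, $\delta$ may be taken arbitrarily small when $g$ is small, and $\zeta_\infty$ and $\psi$ do not depend on this choice, by (a) and (b). So $\xi\to\mathfrak s$. ∎

## 4. Proof of Theorem 1.1

Take $R=e^{c_1/g^2}+3$, with $c_1$ and $g$ small enough for Theorem 3.1 to apply. For $u\in[0,1]$, set
$$P(u)=Mu\mathbf e_3+q,\qquad \ell(u)=e_0-\tfrac12Mu^2-z.$$
By (1.2), $L_Y$ is unitarily equivalent to $H_g(P)-uP_3-\ell(u)$, with $P=P(u)+Y$. All $P$ with $P_3\le R-1$ are covered.

Among these momenta, only $P(u)$ gives a nontrivial kernel. Rotation invariance about $\mathbf e_3$ forces $P(u)=p(u)\mathbf e_3$, and full rotation invariance gives $p(0)=0$. Put $p_*=p(1)$. Theorem 3.1 now has the following consequences.

- The point $p(u)$ minimizes $\mathcal E(p)-up$ on $(-\infty,R-1]$, and $\mathcal E(p(u))$ is a simple eigenvalue.
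- For $u<1$, the minimizer is unique.
- For $u=1$, the set of minimizers is $[p_*,R-1]$, and $\mathcal E(p)$ is not an eigenvalue for $p_*<p\le R-1$.

The last statement proves (2).

The function $\mathcal E(p)-p^2/2M$ is an infimum of affine functions, so it is concave and continuous. Comparing the minimizing properties at $u$ and $u'$ gives $(u'-u)(p(u')-p(u))\ge0$. Thus $p(\cdot)$ is nondecreasing.

If $u_j\to u$, every limit point of $p(u_j)$ minimizes $\mathcal E(p)-up$. For $u<1$ it equals $p(u)$ by uniqueness. For $u=1$ it is at most $p_*$ by monotonicity, and hence equals $p_*$. So $p(\cdot)$ is continuous and maps $[0,1]$ onto $[0,p_*]$. This proves (1).

At $p(u)$, the function $\mathcal E$ is touched from below by a line of slope $u$. By the concavity just noted, it is also touched from above by a parabola. It is therefore differentiable there, with $\mathcal E'(p(u))=u$. This proves (3).

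Since $\mathcal E(p)-p^2/2M$ is even and concave, $1=\mathcal E'(p_*)\le p_*/M$. For the upper bound on $p_*$, let $\psi$ be the normalized ground state of $\tilde H(p_*\mathbf e_3)$. The Feynman–Hellmann formula gives
$$p_*-M=\langle\psi,(P_{{\rm ph},3}+\Xi_{1,3})\psi\rangle .$$
We have $P_{\rm ph}\Omega=0$, $\langle\Omega,\Phi(G_1)\Omega\rangle=0$ and $V_1=O(g^2)$. By Theorem 3.1(d), the right side is $O(g^2)$.

The convergence to $\Psi_0$ follows from Theorem 3.1(d) and $\|(U-1)\Psi_0\|\lesssim g$. ∎

## 5. Proof of Theorem 1.2

We let the atom travel inside a classical wave, which has a very small energy in the comoving frame. From Section 4,
$$\mathcal E(p_*)-p_*=\ell(1)=e_0-M/2+O(g^2).\tag{5.1}$$
The operator $\mathbf H=\int^\oplus H_g(P)\,dP$ can be realized on $L^2(\mathbb R^3,dx)\otimes\mathcal H$. One replaces $P-P_{\rm ph}$ by $p_x=-i\nabla_x$ and shifts the arguments of $h^A$ and $h^B$ by $x$. The total momentum is then $\mathbf P=p_x+P_{\rm ph}$.

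**Step 1: a classical field.** Let $\beta>0$, and let $\varphi\in C_c^\infty(\mathbb R^3)$ be real and normalized. Let $h\in C_c((0,\Lambda/2))$ be a probability density, and put
$$\mathfrak a(x_3)=\beta\int h(\kappa)\,\frac{\sin(\kappa x_3)}\kappa\,d\kappa .$$
Choose a unit spin vector $\xi$ with $\sigma_2^{\rm el}\xi=\xi$ and $\sigma_2^{\rm n}\xi=-\xi$. Let
$$\psi=e^{iMx_3+ir_1\mathfrak a(x_3)}\varphi(x)\phi_0(r)\,\xi .$$
In the state $\psi$, the operator
$$\frac{p_x^2}{2M}-p_{x,3}+\frac{(p_r-\mathfrak a\,\mathbf e_1)^2}{2\mu}-\frac1{|r|}-\mathfrak a'\Big(\frac{\sigma_2^{\rm el}}{2m_{\rm el}}-\frac{\sigma_2^{\rm n}}{2m_{\rm n}}\Big)$$
has expectation
$$e_0-\frac M2+\frac{\|\nabla\varphi\|^2+\|r_1\phi_0\|^2\|\mathfrak a'\varphi\|^2}{2M}-\frac1{2\mu}\int\mathfrak a'\varphi^2\,dx.\tag{5.2}$$
Note that $|\mathfrak a'|\le\beta$. Choose first $\beta$ small, then $\|\nabla\varphi\|$ small, and then $h$ so concentrated near $0$ that $\int\mathfrak a'\varphi^2\ge3\beta/4$. Then (5.2) is at most $e_0-M/2-4c_3$, with $c_3=\beta/16\mu$. These choices do not depend on $g$.

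**Step 2: a coherent state.** Let $\Theta=C'/g^2$ and $k_\perp=(k_1,k_2)$. Define a probability density on $\mathbb R^2$ by
$$j(k_\perp)=\frac{1(e^{-2\Theta}\le|k_\perp|\le e^{-\Theta})}{2\pi\Theta|k_\perp|^2}.$$
Let $\Omega_\alpha$ be the normalized coherent state with amplitude
$$\alpha(k)=-i\pi\beta g^{-1}|k|^{1/2}k_3^{-1}h(k_3)\,j(k_\perp)\,\varepsilon(k)\cdot\mathbf e_1 .$$
Then
$$g\langle\Omega_\alpha,A(x)\Omega_\alpha\rangle=\beta\int\frac{h(k_3)j(k_\perp)}{k_3}\Big(\mathbf e_1-\frac{k_1k}{|k|^2}\Big)\sin(k\cdot x)\,d^3k .$$
This field and its curl are uniformly bounded. As $g\to0$, they converge locally uniformly to $\mathfrak a\,\mathbf e_1$ and $\mathfrak a'\mathbf e_2$.

Since $|k|-k_3\le|k_\perp|^2/2k_3$ on the support of $\alpha$,
$$\langle\Omega_\alpha,(H_{\rm ph}-P_{{\rm ph},3})\Omega_\alpha\rangle\lesssim g^{-2}\int|k_\perp|^2j^2\,d^2k_\perp=\frac1{2\pi C'} .$$
Fix $C'$ so large that the left side is at most $c_3$. Vacuum fluctuations contribute $O(g^2)$ to the energy, and $x_{\rm el},x_{\rm n}\to0$ as $g\to0$. By dominated convergence, $\Psi=\psi\otimes\Omega_\alpha$ satisfies, for small $g$,
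$$\langle\Psi,(\mathbf H-\mathbf P_3)\Psi\rangle\le e_0-M/2-\tfrac52c_3 .\tag{5.3}$$

**Step 3: selection of a fiber.** We have $\|\alpha\|^2\lesssim g^{-2}e^{4\Theta}$. Hence $R_1:=g^{-1}\|\,|\mathbf P|\Psi\|^2\le e^{c_2/g^2}$ for some $c_2$. Let $\mathsf m$ be the distribution of $\mathbf P$ in the state $\Psi$. The left side of (5.3) is at least $\int(E_g(P)-|P|)\,d\mathsf m$.

Since $E_g(P)\ge-C$ uniformly in $P$, Markov's inequality shows that the region $|P|>R_1$ contributes at least $-Cg$ to this integral. Therefore some $P$ with $|P|\le R_1$ satisfies
$$E_g(P)-|P|\le e_0-M/2-2c_3.$$
With (5.1), this is the asserted inequality. By Theorem 3.1(a) for $u=1$, it forces $|P|>e^{c_1/g^2}$. ∎

## Appendix A. The Feshbach–Schur map

We recall standard facts, see [BFS]; they follow by multiplying $2\times2$ block matrices. Let $F$ be an operator or a closed sectorial form. Let $\Pi$ be an orthogonal projection preserving its domain, and $\bar\Pi=1-\Pi$. Suppose that $\bar\Pi F\bar\Pi$ has a bounded inverse $\mathcal R$ on $\operatorname{Ran}\bar\Pi$, which we extend by zero. The lifting operators and the Feshbach–Schur map are
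$$Q=\Pi-\mathcal RF\Pi,\qquad Q^\sharp=\Pi-\Pi F\mathcal R,\qquad F'=\Pi F\Pi-\Pi F\mathcal RF\Pi .$$
They satisfy
$$\Pi Q=\Pi,\qquad FQ=F',\qquad F\psi=0\ \Longrightarrow\ \psi=Q\Pi\psi\ \text{ and }\ F'\Pi\psi=0.\tag{A.1}$$
If $F$ is self-adjoint and $\chi=\psi-Q\Pi\psi\in\operatorname{Ran}\bar\Pi$, then
$$\langle\psi,F\psi\rangle=\langle\Pi\psi,F'\Pi\psi\rangle+\langle\chi,F\chi\rangle.\tag{A.2}$$
The map is transitive. If $\Pi'\le\Pi$ and the map of $F'$ with respect to $\Pi'$ exists, then it equals the map of $F$ with respect to $\Pi'$.
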